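\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}

\title{\large\bf Chaos at Every Energy and Every Coupling in a System of Interacting Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $d\ge3$ identical oscillators with the interaction $\lambda q_1^2\cdots q_d^2$. The flow is proved to have positive topological entropy for every $\lambda\ne0$ and every positive energy, so there is no threshold of chaos. For three oscillators each of these energy surfaces also contains invariant tori of positive total measure, so the motion is never ergodic. As a consequence, the semiclassical band profile has a central $\delta$-peak, and the perturbative formula does not reproduce the core of the local density of states. The proofs use no numerical computation.
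\end{abstract}
\begin{center}PACS numbers: 05.45.-a, 05.45.Mt\end{center}

\section{Introduction. Statement of the problem.}

The response of a quantum system $H(q,p,\lambda)$ to a change $\delta\lambda$ of its parameter is described by two quantities: the band profile of the matrix of $\partial H/\partial\lambda$, and the local density of states (LDS). Their theory \cite{FP,CK} starts from the assumption that the classical motion is chaotic. For a concrete system of oscillators this assumption is usually tested numerically.

We consider the Hamiltonian
\begin{equation}\label{H}
H=\frac12\sum_{j=1}^d(p_j^2+q_j^2)+\lambda V,\qquad V=q_1^2q_2^2\cdots q_d^2 .
\end{equation}
Chotorlishvili, Toklikishvili, Bochorishvili and Sagaradze \cite{src} studied the case $d=3$. They observed chaos numerically at $\lambda=3$, $E=4.2$. At these values they compared the band profile with the classical power spectrum, and the LDS with perturbation theory.

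We know of no earlier proof of chaos in (\ref{H}) for any value of the parameters. For the related potential $q_1^2q_2^2$, Ziglin \cite{Z} proved non-integrability, and a stable island was later found numerically \cite{DR}. Chaos has been studied in truncated normal forms of other resonances of three oscillators \cite{HV}. It does not pass automatically to the full system, where the extra integral of the normal form can drift. Drift along such a neutral direction is studied in \cite{GT}, and in \cite{HLT} positive entropy is obtained in its presence from reversibility and transversality.

Our goal is to find the domain of chaos exactly. Let $\mathcal N_E$ be the normal mode of energy $E$ on which $q_1=q_2=0$ and $q_3=\dots=q_d$.

\begin{theorem}\label{T1}
Let $d\ge3$, $\lambda\neq0$ and $E>0$. Every neighbourhood of $\mathcal N_E$ in the surface $H=E$ contains a compact invariant set on which the flow has positive topological entropy.
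\end{theorem}

\begin{theorem}\label{T2}
Let $d=3$, $\lambda\ne0$ and $E>0$. Every neighbourhood of $\mathcal N_E$ in the surface $H=E$ contains a set of invariant three-dimensional tori of positive Liouville measure. In particular, the flow on this surface is not ergodic.
\end{theorem}

Neither theorem has exceptional values of the parameters. Theorem \ref{T1} concerns topological entropy and does not assert that the chaotic set has positive volume.

The small parameter of the proofs is the distance from $\mathcal N_E$, which is available at all $\lambda$ and $E$. To leading order the motion near $\mathcal N_E$ is that of an integrable top. We show that the next order always splits its separatrix, and then control the drift by minimizing an action. This occupies Section 2. The quantum consequences are derived in Section 3.

\section{Classical consideration. Motion near a normal mode.}

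\subsection{Averaged Hamiltonian.}

Put $k=d-2$. The subspace on which the oscillators $3,\dots,d$ coincide is invariant. On it (\ref{H}) describes three oscillators with the interaction $\lambda k^{-k}q_1^2q_2^2q_3^{2k}$, so it suffices to treat this system.

Let $\theta$ be the phase of the third oscillator, and rotate the planes $(q_1,p_1)$, $(q_2,p_2)$ together with $\theta$. Denote the rotating variables by $z=(q_1,p_1,q_2,p_2)$. The momentum $y$ conjugate to $\theta$ is the total harmonic energy, and
\begin{gather*}
H=y+\lambda(2/k)^k\big(y-\tfrac12|z|^2\big)^kW,\\
W=\cos^{2k}\theta\prod_{j=1,2}(q_j\cos\theta+p_j\sin\theta)^2 .
\end{gather*}
Near $z=0$ we solve $H=E$ for $y$ and take $\theta$ as the time. The reduced Hamiltonian is $E-y$. After the scaling $z\to\sqrt\varepsilon\,z$ it becomes
\begin{equation}\label{red}
\varepsilon\Lambda W-\varepsilon^2\frac{k\Lambda}{2E}|z|^2W+O(\varepsilon^3),\qquad
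\Lambda=\lambda(2E/k)^k\ne0 .
\end{equation}
It is analytic, $\pi$-periodic in $\theta$, and even in each pair $(q_j,p_j)$.

We apply the usual canonical averaging over $\theta$ \cite{AKN}, with the transformation equal to the identity at $\theta=-\pi/2$. Up to order $\varepsilon^2$ it replaces $W$ by its mean $\overline W$ and adds a nonzero numerical multiple of
\begin{equation}\label{br}
\varepsilon^2\Lambda^2\iint_{-\pi/2<\theta'<\theta<\pi/2}\{W(\theta),W(\theta')\}\,d\theta\,d\theta' .
\end{equation}
With $r=\tan\theta$ and $\sigma(r)=(1+r^2)^{-k-3}$ we have
\[
W\,d\theta=(q_1+rp_1)^2(q_2+rp_2)^2\sigma(r)\,dr .
\]
The normalized second and fourth moments of $\sigma$ are $1/(2k+3)$ and $\gamma^{-2}$, where we introduce
\[
\gamma=\sqrt{\tfrac13(2k+1)(2k+3)},\quad \rho=\frac{2k+3}{\gamma},\quad
a=\frac{\rho+1}2,\quad b=\frac{\rho-1}2 .
\]
Since $3<\rho^2\le5$, we have $0<b<1$. Note that $a=b+1$.

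Replace $(q_j,p_j)$ by $(\gamma^{-1/4}q_j,\gamma^{1/4}p_j)$, and in the new variables put
\[
I_j=\tfrac12(q_j^2+p_j^2),\quad X_j=\tfrac12(q_j^2-p_j^2)=I_j\cos\varphi_j,\quad
Y_j=-q_jp_j=I_j\sin\varphi_j .
\]
Then $\overline W$ is a positive multiple of
\begin{equation}\label{K}
K=aI_1I_2+bX_1X_2+Y_1Y_2 .
\end{equation}
Since $\{q+rp,q+r'p\}=r'-r$, the integral in (\ref{br}) is a nonzero multiple of
\begin{equation}\label{G}
G=\iint|r-r'|\,(l_1^2l_2+l_1l_2^2)\,\sigma(r)\sigma(r')\,dr\,dr',
\end{equation}
where
\[
l_j=(1+\Pi)I_j+(1-\Pi)X_j-\Sigma Y_j,\qquad \Pi=\gamma rr',\qquad \Sigma=\sqrt\gamma\,(r+r').
\]

Finally take as the time $t$ a suitable constant multiple of $\varepsilon\Lambda\theta$. For any given $\nu$, sufficiently many averaging steps lead to
\begin{gather}
\mathcal H=K+\varepsilon K_1+\dots+\varepsilon^{\nu-1}K_{\nu-1}+O(\varepsilon^\nu),\label{NF}\\
K_1=\big(c_1(I_1+I_2)+c_2(X_1+X_2)\big)K+c_3G,\qquad c_3\ne0 .\label{K1}
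\end{gather}
Only the remainder depends on $t$, and its period is $\varpi=O(\varepsilon)$. Its estimate holds in $C^3$ with respect to $(z,t)$, for bounded $z$: each $t$-derivative costs a factor $\varepsilon^{-1}$, which is recovered by one more averaging step. The parameters $\lambda,E$ enter $K_1$ only through the constants $c_i$.

We work in the variables $I_j>0$, $\varphi_j$ mod $2\pi$, that is, modulo the signs of the pairs $(q_j,p_j)$. This finite quotient does not affect either theorem.

\subsection{Separatrix.}

The Hamiltonian (\ref{K}) is a noncompact real form of the Schottky--Manakov top, or of two spins with anisotropic exchange. Its integrability is known \cite{Man,Mag}. We need an explicit separatrix. The equations of motion are
\begin{equation}\label{eom}
\begin{aligned}
&\dot I_1=2(bY_1X_2-X_1Y_2),\qquad \dot X_1=-2(aY_1I_2+I_1Y_2),\\
&\dot Y_1=2(aX_1I_2+bI_1X_2),
\end{aligned}
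\end{equation}
together with those obtained by exchanging the indices. Also $\dot\varphi_j=2K/I_j>0$. Put
\begin{gather*}
u=(I_1+I_2,\,X_1-X_2,\,Y_1-Y_2),\qquad v=(I_1-I_2,\,X_1+X_2,\,Y_1+Y_2),\\
\langle u,v\rangle=u_0v_0-u_1v_1-u_2v_2,\\
A=\operatorname{diag}(A_0,A_1,A_2)=\operatorname{diag}(a,\,a+1,\,a+b),\qquad \alpha=\sqrt{\det A}.
\end{gather*}
The phase space is given by $\langle u,v\rangle=0$, $\langle u,u\rangle=-\langle v,v\rangle$, $u_0>|v_0|$. On it
\[
4K=-4a\langle v,v\rangle-\langle u,Au\rangle+\langle v,Av\rangle ,
\]
and (\ref{eom}) gives
\begin{equation}\label{v}
\dot v=u*v:=A\,(u_2v_1-u_1v_2,\ u_2v_0-u_0v_2,\ u_0v_1-u_1v_0).
\end{equation}
Hence $F=\langle v,A^{-1}v\rangle$ is an integral. The set $\mathcal O=\{K=\frac14,\ v=0\}$ is a periodic orbit, on which $I_1=I_2$ and $\varphi_1-\varphi_2=\pi$. The set
\[
\mathcal S=\{K=\tfrac14,\ F=0,\ v_0>0\}
\]
is invariant, because $F=v_0=0$ implies $v=0$.

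Define the following functions of an angle $\chi$, a prime denoting $d/d\chi$:
\begin{gather*}
D=\cos^2\chi+b\sin^2\chi,\qquad \Delta=aD+b,\\
\mathbf e=(\sqrt{A_0},\sqrt{A_1}\cos\chi,\sqrt{A_2}\sin\chi),\qquad
\mathbf n=\alpha A^{-1}\mathbf e,\qquad \mathbf m=D\mathbf e'-\tfrac12D'\mathbf e .
\end{gather*}

\begin{lemma}\label{L1}
The surface $\mathcal S$ and the motion on it are given by
\begin{equation}\label{sep}
u=\frac{\sqrt D\,\mathbf n-\mathbf m\tanh s}{\Delta},\quad
v=\frac{\mathbf e\sech s}{\sqrt\Delta},\quad
\dot\chi=\sqrt D,\quad \dot s=\frac{\alpha D}{\Delta},
\end{equation}
with $s\in\mathbb R$. The orbit $\mathcal O$ is hyperbolic with positive multipliers $e^{\pm\mu_0}$, and $\mathcal S$ is a common branch of its stable and unstable manifolds.
\end{lemma}

\begin{proof}
In components, $\mathbf m=(-\frac12\sqrt{A_0}D',\,-b\sqrt{A_1}\sin\chi,\,\sqrt{A_2}\cos\chi)$. Substitution shows that $\mathbf e,\mathbf n,\mathbf m$ are mutually orthogonal and that
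\begin{gather*}
\langle\mathbf e,\mathbf e\rangle=-D,\qquad \langle\mathbf n,\mathbf n\rangle=\Delta,\qquad
\langle\mathbf m,\mathbf m\rangle=-D\Delta,\\
\langle\mathbf e,A\mathbf e\rangle=\Delta-4aD,\qquad \langle\mathbf m,A\mathbf m\rangle=-\Delta^2,\\
\mathbf n*\mathbf e=A\mathbf m=\Delta\mathbf e'-\tfrac12\Delta'\mathbf e,\qquad
\mathbf m*\mathbf e=\alpha D\mathbf e .
\end{gather*}
If $F=0$ and $v_0>0$, then $v=\beta_0\mathbf e$ and $u=\beta_1\mathbf n+\beta_2\mathbf m$ with $\beta_0,\beta_1>0$. We get $4K=\beta_0^2\Delta+\beta_2^2\Delta^2$ and $\beta_1^2\Delta^2=4KD$, which gives the parametrization. Equation (\ref{v}) now reads
\[
\dot v=\sqrt D\,(\mathbf e/\sqrt\Delta)'\sech s-(\alpha D/\Delta)\,v\tanh s .
\]
This gives $\dot\chi$ and $\dot s$.

All orbits of $\mathcal S$ therefore approach $\mathcal O$ exponentially as $t\to\pm\infty$, so $\mathcal O$ is hyperbolic. Its invariant manifolds lie in $F=0$. Their two branches are $\mathcal S$ and its image under the exchange of indices. Each is invariant, so the multipliers are positive.
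\end{proof}

\subsection{Splitting of the separatrix.}

Let $f$ be a smooth function with time average $\bar f$ on $\mathcal O$. Choose a smooth $g$ with $\dot g=f-\bar f$ on $\mathcal O$, the dot referring to the flow of $K$. The Melnikov potential of $f$ is the following function of an orbit in $\mathcal S$:
\[
M_f=\int_{-\infty}^\infty(f-\bar f-\dot g)\,dt .
\]
It does not depend on the choice of $g$. It is linear in $f$ and vanishes on time derivatives.

The involution $\iota:(X_j,Y_j)\to(-X_j,-Y_j)$, $j=1,2$, commutes with the flow and preserves $\mathcal O$ and $\mathcal S$. Put $f^-=\frac12(f-f\circ\iota)$. Since $M_{f\circ\iota}=M_f\circ\iota$,
\begin{equation}\label{odd}
M_f=\mathrm{const}\quad\Longrightarrow\quad M_{f^-}=0 .
\end{equation}

\begin{lemma}\label{L2}
There are constants $c\neq0$, $c'$ and a polynomial $g$ such that
\[
K_1^-=v_1\big(c\,(u_0^2-v_0^2)+c'K\big)+\dot g .
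\]
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_4$ be the monomials $I_1X_1I_2$, $I_1^2X_2$, $X_1^2X_2$, $X_1Y_1Y_2$, each added to its image under the exchange of indices. Thus $4f_1=v_1(u_0^2-v_0^2)$. From (\ref{eom}) and $Y_j^2=I_j^2-X_j^2$ we find
\begin{align*}
v_1K&=af_1+bf_3+f_4,\\
\tfrac12\tfrac{d}{dt}(I_1Y_1+I_2Y_2)&=af_1+2bf_2-bf_3-f_4,\\
\tfrac12\tfrac{d}{dt}(I_1Y_2+I_2Y_1)&=bf_1+bf_2+f_3+bf_4 .
\end{align*}
These combinations are independent because $b(1-b^2)\ne0$. They span the kernel of the linear functional $\ell$ whose values on $f_1,\dots,f_4$ are
\[
b(1-b^2),\qquad -a(1-b^2),\qquad b(1+ab),\qquad -b\rho .
\]
We have $\ell(f_1)\ne0$ and $K_1^-=c_2v_1K+c_3G^-$. It is therefore enough to show that $G^-$ lies in the span of the $f_i$ and that $\ell(G^-)\ne0$.

The terms of (\ref{G}) that are odd in $\Sigma$ integrate to zero. What remains of $(l_1^2l_2+l_1l_2^2)^-$ is
\[
(1-\Pi)\Big[2(1+\Pi)^2f_1+\big((1+\Pi)^2+\Sigma^2\big)f_2+\big((1-\Pi)^2-\Sigma^2\big)f_3+2\Sigma^2f_4\Big].
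\]
The value of $2\ell$ on this expression is
\begin{equation}\label{ell}
(\rho^2-3)(1-\Pi^3)-\rho(\rho^2-2\rho+3)(\Pi-\Pi^2)-2\rho^2\Sigma^2(1-\Pi).
\end{equation}

Write $[\phi,\psi]=\iint|r-r'|\phi(r)\psi(r')\,dr\,dr'$. We need the moments $m_{ij}=[r^i\sigma,r^j\sigma]$. Integration by parts gives
\[
[\phi_r,\psi_r]=-2\!\int\!\phi\psi,\qquad [\phi,\psi_{rr}]=2\!\int\!\phi\psi,\qquad
[\sigma,\sigma]=\frac{2}{k+2}\int Q^{-2k-5},
\]
where $Q=1+r^2$. We combine these formulas with
\begin{gather*}
r\sigma=-\frac{(Q^{-k-2})_r}{2k+4},\qquad (r+r^3)\sigma=-\frac{(Q^{-k-1})_r}{2k+2},\\
\big(1-(2k+3)r^2\big)\sigma=-\frac{(Q^{-k-1})_{rr}}{2k+2},\qquad
\int Q^{-j-1}=\frac{2j-1}{2j}\int Q^{-j}.
\end{gather*}
Up to a common positive factor the result is
\begin{align*}
m_{00}&=(k+1)(4k+5)(4k+7), & m_{11}&=-(k+1)(4k+5),\\
m_{20}&=(3k+5)(4k+5), & m_{31}&=-(5k+7),\\
m_{22}&=7k+11, & m_{33}&=-3(9k+13)/(4k+3).
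\end{align*}
By (\ref{ell}), $\ell(G^-)$ is a positive multiple of
\begin{align*}
&(\rho^2-3)(m_{00}-\gamma^3m_{33})-\rho(\rho^2-2\rho+3)(\gamma m_{11}-\gamma^2m_{22})\\
&\qquad-4\rho^2\big(\gamma(m_{20}+m_{11})-\gamma^2(m_{31}+m_{22})\big)\\
&=\frac{24(k+1)(k+2)}{2k+1}\Big[2k^2+8k+7-\gamma\,\frac{(2k+3)(6k+7)}{4k+3}\Big].
\end{align*}
This is negative for every $k\ge1$, since $\gamma\ge k+1$ and
\[
(k+1)(2k+3)(6k+7)-(4k+3)(2k^2+8k+7)=4k^3+6k^2+k>0 .
\]
\end{proof}

\begin{lemma}\label{L3}
For all $\lambda\ne0$ and $E>0$ the potential $M=M_{K_1}$ is not constant.
\end{lemma}

\begin{proof}
By (\ref{odd}) and Lemma \ref{L2}, it suffices to prove $M_f\not\equiv0$ for $f=v_1(u_0^2-v_0^2+c)$ with an arbitrary constant $c$. This $f$ vanishes on $\mathcal O$, so $M_f=\int f\,dt$.

Use (\ref{sep}) and $\frac14D'^2=(1-D)(D-b)$. With $\psi=\Delta^{-3/2}\cos\chi$ we obtain
\begin{gather*}
f\,dt=\frac{\sqrt{A_1}}{\alpha}\big(g_1\sech s+g_2\sech s\tanh s+g_3\sech^3s\big)\,ds,\\
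g_1=\psi\Big(A_1A_2+\frac{aD'^2+4c\Delta^2}{4D}\Big),\quad
g_2=\frac{\alpha\psi D'}{\sqrt D},\quad g_3=-a\psi\,(2a-D).
\end{gather*}
The orbits are the curves $s=S(\chi)-S_0$, where $S'=\alpha\sqrt D/\Delta>0$ and $S_0$ is a constant. The $g_i$ are periodic functions of $S$. Now
\[
\sech s\tanh s=-\partial_s\sech s,\qquad 2\sech^3s=(1-\partial_s^2)\sech s .
\]
Integration by parts therefore gives
\begin{gather*}
M_f(S_0)=\frac{\sqrt{A_1}}\alpha\int_{-\infty}^\infty R(S)\sech(S-S_0)\,dS,\\
R=g_1+\partial_Sg_2+\tfrac12(g_3-\partial_S^2g_3).
\end{gather*}
The Fourier transform of $\sech$ has no real zeros, and $R$ is periodic. Hence $M_f\equiv0$ would imply $R\equiv0$.

The function $R/\sqrt\Delta$ is rational in $\cos\chi$ and $\sin\chi$. Continue it to a complex zero of $D$. At such a point
\begin{gather*}
\cos^2\chi=-\frac b{1-b},\qquad \Delta=b,\qquad D'^2=-4b,\\
g_3=-2a^2\psi\ne0,\qquad \frac{g_3'}{g_3}=-D'\Big(\frac{1+3a}{2b}+\frac1{2a}\Big).
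\end{gather*}
The term $g_1$, which is the only one containing $c$, has at most a simple pole. Since $\partial_S=(\Delta/\alpha\sqrt D)\,\partial_\chi$ and $\alpha^2=a(a+1)(2a-1)$,
\[
\lim D^2R=-\frac{\Delta\psi D'^2}2+\frac{\Delta^2D'g_3'}{4\alpha^2}
=b^2\psi\Big(2-\frac{3a-1}{2a-1}\Big)=\frac{b^3\psi}{\rho}\ne0 .
\]
So $R$ has a double pole for every $c$, and $R\not\equiv0$.
\end{proof}

\subsection{Chaos in the full system. Proof of Theorem \ref{T1}.}

The value $h$ of $\mathcal H$ is not conserved, and we must keep it close to $\frac14$ for all time. We use a separatrix map and a discrete action, in the spirit of the anti-integrable limit \cite{BT}. The critical points of $M$ are allowed to be degenerate.

Take the section $\varphi_2=0$, with coordinates $(\varphi_1,I_1,t,h)$ near its intersection with $\mathcal S\cup\mathcal O$. The return map changes the form $\Theta=\frac12I_1d\varphi_1-h\,dt$ by the differential of the action integral. In Steps 1 and 2 we drop the remainder in (\ref{NF}), so that $h$ is a parameter.

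\medskip\noindent\emph{Step 1. Coordinates.}
By Moser's theorem \cite{Mos}, near the hyperbolic fixed point the return map has the form
\[
(\xi,\eta)\to(e^{\mu}\xi,e^{-\mu}\eta),\qquad \mu=\mu(w,h,\varepsilon),\qquad w=\xi\eta ,
\]
in analytic coordinates in which the area form is $\pm d\eta\wedge d\xi$. The construction is analytic in the parameters $(h,\varepsilon)$. Since $K$ is homogeneous, $\mu(0,h,0)=\mu_0$ for all $h$. We choose the signs so that $\mathcal S$ leaves along $\xi>0$ and returns along $\eta>0$, and put $x=\log\xi$.

In the chart, $\frac12I_1d\varphi_1=\pm\eta\,d\xi+\zeta\,dh+dg$ with smooth functions $\zeta,g$ of $(\xi,\eta,h)$. We replace $t$ there by $t+\zeta$. Then $\Theta=\pm w\,dx-h\,dt$, up to the differential of a function independent of $t$.

The unstable curve is $w=0$. At $\varepsilon=0$ the stable curve, continued back along the loop, coincides with it for every $h$. Over a compact interval of $x$ it is therefore a graph $w=\varepsilon w_1(x,h,\varepsilon)$ with $w_1$ smooth. The Poincar\'e--Melnikov formula states that
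\begin{equation}\label{mel}
w_1(x,\tfrac14,0)=\pm M'(x),
\end{equation}
where $M(x)$ is the value of $M$ on the orbit through $(\xi,\eta)=(e^x,0)$.

To recall why, take the level $h=\frac14+\varepsilon\bar K_1$. The first-order displacements of the two Lagrangian manifolds are then given by functions $S^u,S^s$ which solve the linearized Hamilton--Jacobi equation $\dot S=\bar K_1-K_1$ and are smooth up to $\mathcal O$. Integrating from $t=\mp\infty$ gives $S^s-S^u=M+\mathrm{const}$, which is (\ref{mel}).

Define $U=\pm M$ so that the term $\pm w\,dx$ of $\Theta$ equals $-\varepsilon\,dU$ on the stable curve, to first order. By Lemma \ref{L3}, $U$ is not constant, and it has period $\mu_0$. So we can choose $x_\pm$, as far inside the chart as we wish, with
\begin{equation}\label{xpm}
x_-<x_+<x_-+\mu_0,\qquad U'(x_-)<0<U'(x_+).
\end{equation}

\medskip\noindent\emph{Step 2. One passage in the truncated system.}
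Let $x,x'\in[x_--1,x_++1]$. A fixed number $N_*$ of returns carries a point $(x,w)$ with small $w$ along the loop to a point of the chart near the positive $\eta$-axis. Let $w'$ be the new value of $\xi\eta$. This map is a local diffeomorphism, and $w'=0$ exactly on the stable curve. We can thus use $(x,w')$ as independent variables:
\[
w=\varepsilon w_1(x,h,\varepsilon)+O(w'),\qquad \eta=\tilde\eta(x,w',h,\varepsilon)>0 .
\]
After $N$ further returns the point has $\log\xi=x'$ if and only if
\begin{equation}\label{wp}
w'=\tilde\eta(x,w',h,\varepsilon)\,e^{x'-N\mu(w',h,\varepsilon)} .
\end{equation}
Take $N\in\{N_0,N_0+1\}$, where $N_0=\lceil2\mu_0^{-1}\log(1/\varepsilon)\rceil$. The right side of (\ref{wp}) is a contraction of the interval $|w'|\le\varepsilon$. Its fixed point $w'(x,x',h)$ is $O(\varepsilon^2)$ in $C^1$. We call the resulting orbit segment a passage.

Let $\tau(h,\varepsilon)$ be the period of the hyperbolic orbit. By homogeneity $\tau(h,0)$ is proportional to $h^{-1/2}$, so $\partial_h\tau<0$. The last points of the passage are
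\[
(\xi_j,\eta_j)=(e^{x'-(N-j)\mu},\ \tilde\eta\,e^{-j\mu}),\qquad 0\le j\le N .
\]
Their coordinates, and the first derivatives of these in $(x,x',h)$, have bounded absolute sums over $j$. Hence the duration of the passage is
\begin{equation}\label{time}
t'-t=N\tau(h,\varepsilon)+O(1)\qquad\text{in }C^1 .
\end{equation}
Put $T_N=N\tau(\frac14,\varepsilon)$, and let $C_0$ exceed the bound on this $O(1)$ by $2$. For $|t'-t-T_N|\le C_0+1$, equation (\ref{time}) determines $h=\frac14+O(1/N)$. Thus the passages are parametrized by $(x,t,x',t')$, and their initial points have bounded derivatives in these variables. Moreover, for some $c>0$,
\begin{equation}\label{sign}
\begin{aligned}
\tfrac14-h&\ge c/N &&\text{if } t'-t-T_N\ge C_0-1,\\
\tfrac14-h&\le -c/N&&\text{if } t'-t-T_N\le -C_0+1 .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3. Restoring the remainder.}
The exact and truncated return maps differ by $O(\varepsilon^\nu)$ in $C^1$. For small $\varepsilon$ their first two derivatives are bounded by a constant that depends only on $K$. A passage consists of $N_*+N=2\mu_0^{-1}\log(1/\varepsilon)+O(1)$ returns. By the chain rule, the two compositions differ by $O(\varepsilon^{\nu-C})$ in $C^1$, with $C$ independent of $\nu$. Fix $\nu\ge C+3$.

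Start the exact system at the initial point of the passage $(x,t,x',t')$, and let $\tilde x',\tilde t'$ be the final values. The map $(x,t,x',t')\to(x,t,\tilde x',\tilde t')$ is $O(\varepsilon^3)$-close to the identity in $C^1$, on a convex domain. Hence the exact passages are also parametrized by their end values, which we again call $(x,t,x',t')$, on a neighbourhood of the smaller domain
\begin{equation}\label{box}
x,x'\in[x_-,x_+],\qquad |t'-t-T_N|\le C_0 .
\end{equation}
Their momenta $w,h,w',h'$ differ from those of Step 2 by $O(\varepsilon^3)$.

The action integral, with the boundary terms of Step 1 and $\frac14(t'-t)$ added, gives a function $L_N(x,t,x',t')$ such that
\[
dL_N=\pm(w'dx'-w\,dx)+(\tfrac14-h')\,dt'-(\tfrac14-h)\,dt .
\]
It is unchanged when $t$ and $t'$ are both shifted by $\varpi$. By Steps 1 and 2,
\begin{equation}\label{dL}
\partial_xL_N=\varepsilon U'(x)+O(\varepsilon/N),\qquad \partial_{x'}L_N=O(\varepsilon^2),
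\end{equation}
and $\partial_{t'}L_N$ has the signs indicated in (\ref{sign}).

\medskip\noindent\emph{Step 4. Joining the passages.}
Take any word $(n_0,\dots,n_{l-1})$ in the letters $N_0,N_0+1$. Minimize
\[
\sum_{i=0}^{l-1}L_{n_i}(x_i,t_i,x_{i+1},t_{i+1})
\]
over the compact set on which $t_0=0$ and the arguments of each term satisfy (\ref{box}).

Suppose that $t_{i+1}-t_i$ has its largest allowed value at the minimum. Subtract $\varpi<1$ from all $t_j$ with $j>i$. By periodicity only the $i$-th term changes, and by (\ref{sign}) it decreases. This is a contradiction. The smallest allowed value is excluded in the same way.

For $0<i<l$ the derivative of the sum in $x_i$ is $\varepsilon U'(x_i)+o(\varepsilon)$, by (\ref{dL}). So (\ref{xpm}) excludes $x_i=x_\pm$.

The derivatives in $x_i$ and $t_i$ therefore vanish for $0<i<l$. This says that the final momenta of each passage equal the initial momenta of the next, so the passages form one exact orbit. The smallness required of $\varepsilon$ does not depend on the word or on $l$.

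\medskip\noindent\emph{Step 5. Entropy.}
Fix such an $\varepsilon$ and take $t$ modulo $\varpi$. By compactness, every two-sided infinite word is realized by an orbit. All these orbits lie in a compact invariant set.

Suppose that two words first differ, among the indices $i\ge0$, at some $i<l$. When one orbit completes its $i$-th passage, it has $x\ge x_-$. After the same number of returns the other has one return left, so it has $x\le x_+-\mu_0+o(1)$. By (\ref{xpm}) the two points are a fixed distance apart.

This gives $2^l$ orbits that are separated within $l(N_*+N_0+1)$ returns. The entropy of the return map is thus at least $\log2/(N_*+N_0+1)$. The return times of the original flow are bounded on this set, so the flow has positive entropy too. The set lies within $O(\sqrt\varepsilon)$ of $\mathcal N_E$, and $\varepsilon$ is arbitrarily small. \qed

\subsection{Invariant tori. Proof of Theorem \ref{T2}.}

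Put $\varepsilon=0$ and $h=\frac14$. In Moser's chart the nonconstant analytic integral $F$ is a function of $w$ alone, as its power series shows. The return map preserves orientation, so the level curves of $F$ with small $w>0$ follow the loop and close up into invariant circles. The number of returns needed for one circuit tends to infinity as $w\to0$. Hence the rotation number is not constant.

These circles and their rescalings generate an open family of Liouville tori of $K$, with analytic actions $J=(J_1,J_2)$. The function $K(J)$ is homogeneous of degree two. Its Hessian sends $J$ to the frequency vector $\nabla K$, and sends the tangent to a level curve of $K$ to the derivative of $\nabla K$ along that curve. These two images are independent wherever the rotation number has nonzero derivative. So $\det K''(J)\ne0$ on some ball.

After one averaging step, (\ref{red}) has the form $\varepsilon cK(J)+O(\varepsilon^2)$ with $c\ne0$. Make it autonomous by adding a momentum $\tilde y$ conjugate to $\theta$, with $|\tilde y|<\frac12$, and call the sum $\mathcal G$. The Hamiltonian
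\[
\mathcal G+\tfrac12\mathcal G^2=\big(\tilde y+\tfrac12\tilde y^2\big)+\varepsilon c(1+\tilde y)K(J)+O(\varepsilon^2)
\]
has the same trajectories.

We use Arnold's theorem on proper degeneracy \cite{Arn}, \cite[Sec.~6.3]{AKN}. It concerns analytic Hamiltonians $H_0(\tilde y)+\varepsilon H_1(\tilde y,J)+O(\varepsilon^2)$ with $H_0''\neq0$ and $\det\partial_J^2H_1\neq0$. For small $\varepsilon$, most of the phase space is filled with invariant tori close to the tori $\tilde y,J=\mathrm{const}$.

Both conditions hold here. The projections of these tori along $\tilde y$ are invariant tori of (\ref{red}), and by Fubini's theorem their union has positive measure. For $d=3$ the variables $(z,\theta)$ are coordinates on the full energy surface near $\mathcal N_E$. The tori lie within $O(\sqrt\varepsilon)$ of $\mathcal N_E$. \qed

\section{Quantum mechanical consideration}

Let $d=3$, $\lambda>0$ and $E>0$. Denote the microcanonical average by $\langle\cdot\rangle$ and the infinite time average of $V$ along a trajectory by $V_\infty$. We have $\langle V_\infty\rangle=\langle V\rangle>0$, whereas $V=O(\varepsilon^2)$ on the tori of Theorem \ref{T2}. Consequently
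\begin{equation}\label{nc}
V_\infty\ \text{is not almost everywhere constant on the surface } H=E .
\end{equation}

Let $E_n(\lambda)$ and $\Phi_n(\lambda)$ be the eigenvalues and eigenvectors of $\hat H$. We average over initial states with normalized weights $p_m\propto f(E_m)$, where $f\ge0$ is smooth and supported near $E$. Put $B_{nm}=\langle\Phi_n|V-c|\Phi_m\rangle$, where $c$ is any constant, for example $0$ or $\langle V\rangle$. Let $\delta\lambda=\kappa\hbar$ with $\kappa>0$. The band profile and the LDS are the measures
\begin{align*}
C(\omega)&=\sum_{m,n}p_m|B_{nm}|^2\,\delta\Big(\omega-\frac{E_n-E_m}\hbar\Big),\\
P_\kappa(x)&=\sum_{m,n}p_m\big|\langle\Phi_n(\lambda+\delta\lambda)|\Phi_m(\lambda)\rangle\big|^2\,
\delta\Big(x-\frac{E_n(\lambda+\delta\lambda)-E_m(\lambda)}{\delta\lambda}\Big).
\end{align*}
Thus the argument of the LDS is the energy difference in units of $\delta\lambda$. By the semiclassical limit we mean $\hbar\to0$ at fixed $\kappa$, followed by shrinking the support of $f$ to $E$. In this limit both measures converge weakly, and the limits satisfy
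\begin{align}
\int e^{-i\omega t}\,dC&=\big\langle(V(t)-c)(V(0)-c)\big\rangle,\label{C}\\
\int e^{-isx}\,dP_\kappa&=\Big\langle\exp\Big(-i\kappa\int_0^{s/\kappa}V(t)\,dt\Big)\Big\rangle.\label{P}
\end{align}

These two formulas are known \cite{FP,Van}. We recall how they follow from the standard results in \cite{Zw}. The vectors $\Phi_m$ and $V\Phi_m$ have energy spread $O(\hbar)$, and eigenfunctions of bounded energy are exponentially small outside a large ball. Cutting $V$ off outside this ball therefore changes both Fourier transforms by $o(1)$. After the cut-off, (\ref{C}) follows from Egorov's theorem and the leading term of the trace. The left side of (\ref{P}) is the weighted trace of $e^{it\hat H/\hbar}e^{-it(\hat H+\kappa\hbar V)/\hbar}$ at $t=s/\kappa$. Its Dyson series converges uniformly in $\hbar$, and the same argument applies to each term.

The perturbative profile of \cite{CK,src} assigns the weight
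\[
\frac{\delta\lambda^2|B_{nm}|^2}{\Gamma^2+(E_n-E_m)^2}
\]
to the energy difference $E_n-E_m$, with $\Gamma$ fixed by normalization. Its semiclassical form $P^{\rm prt}_\kappa$ is the image under $x=\omega/\kappa$ of the measure $dC/(\beta^2+\omega^2/\kappa^2)$, where $\beta=\Gamma/\delta\lambda$ makes the total mass equal to one. For chaotic systems it is expected to apply when $\kappa\ll1$.

\begin{theorem}\label{T3}
For $d=3$ and all $\lambda>0$, $E>0$, the following holds in the semiclassical limit.
\begin{enumerate}
\item The band profile has an atom of mass $\langle(V_\infty-c)^2\rangle>0$ at $\omega=0$.
\item As $\kappa\to0$, $P_\kappa$ converges weakly to the distribution of $V_\infty$, which is not a point mass.
\item As $\kappa\to0$, $P_\kappa^{\rm prt}$ converges to the point mass at $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The atom is the time average of (\ref{C}). By the mean ergodic theorem it equals $C_*=\langle(V_\infty-c)^2\rangle$, which is positive by (\ref{nc}).

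By Birkhoff's theorem the right side of (\ref{P}) tends to $\langle e^{-isV_\infty}\rangle$. L\'evy's continuity theorem and (\ref{nc}) give the second statement.

Normalization forces $\beta^2\ge C_*$. So the mass of $P^{\rm prt}_\kappa$ outside the origin is at most
\[
\int_{\omega\ne0}\frac{dC}{C_*+\omega^2/\kappa^2},
\]
which tends to zero by dominated convergence.
\end{proof}

Thus for small $\kappa$ the core of the LDS has a width of order $\delta\lambda$, and not the golden-rule width of order $\delta\lambda^2/\hbar$. The perturbative formula misses its shape at every energy and coupling, and no shift of the origin removes the discrepancy. We have no numerical lower bound for the measure of the tori, so the effect may be small at the parameters used in \cite{src}.

\begin{thebibliography}{99}
\bibitem{FP} M. Feingold, A. Peres, Phys. Rev. A {\bf34} (1986) 591.
\bibitem{CK} D. Cohen, T. Kottos, Phys. Rev. E {\bf63} (2001) 036203; arXiv:nlin/0001026.
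\bibitem{src} L. Chotorlishvili, Z. Toklikishvili, V. Bochorishvili, A. Sagaradze, \emph{Investigation of quantum chaos in the parametric dependent system of interacting oscillators}, arXiv:nlin/0410008.
\bibitem{Z} S. L. Ziglin, Funct. Anal. Appl. {\bf17} (1983) 6.
\bibitem{DR} P. Dahlqvist, G. Russberg, Phys. Rev. Lett. {\bf65} (1990) 2837.
\bibitem{HV} I. Hoveijn, F. Verhulst, Physica D {\bf44} (1990) 397.
\bibitem{GT} V. Gelfreich, D. Turaev, Commun. Math. Phys. {\bf353} (2017) 507; arXiv:1406.2945.
\bibitem{HLT} A. J. Homburg, J. Lamb, D. Turaev, \emph{Symmetric homoclinic tangles in reversible dynamical systems have positive topological entropy}, arXiv:2207.10624.
\bibitem{AKN} V. I. Arnold, V. V. Kozlov, A. I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, 2006.
\bibitem{Man} S. V. Manakov, Funct. Anal. Appl. {\bf10} (1976) 328.
\bibitem{Mag} E. Magyari, H. Thomas, R. Weber, C. Kaufman, G. M\"uller, Z. Phys. B {\bf65} (1987) 363.
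\bibitem{BT} S. Bolotin, D. Treschev, \emph{Anti-integrable limit}, arXiv:1601.06093.
\bibitem{Mos} J. Moser, Comm. Pure Appl. Math. {\bf9} (1956) 673.
\bibitem{Arn} V. I. Arnold, Russian Math. Surveys {\bf18}:6 (1963) 85.
\bibitem{Van} J. Van\'i\v cek, Phys. Rev. E {\bf70} (2004) 055201.
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, AMS, 2012.
\end{thebibliography}

\end{document}
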